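\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\bf A short proof of the Lindemann-Weierstrass theorem
for semiabelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\Per}{\mathcal P}
\newcommand{\dl}{\partial\ell n}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertrand and Pillay on exponentials
of algebraic vectors in a semiabelian variety over $\C(t)^{alg}$. A Taylor
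expansion shows that if a solution of the exponential differential equation
is not generic, then its image in $\G_m$ or in some nonzero abelian quotient
is algebraic. The Riemann relations and the Lang-N\'eron theorem show that
this forces the image of the vector to be constant. The resulting criterion
is necessary and sufficient, and needs no hypothesis on the semi-constant part.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

The theorem of Lindemann and Weierstrass can be read as a statement about the
torus $\G_m^n$: if an algebraic point of its Lie algebra is tangent to no
proper algebraic subgroup, then its exponential has transcendence degree $n$.
Ax \cite{Ax} obtained a functional counterpart for groups defined over $\C$,
and Bertrand and Pillay \cite{BP} allowed the group itself to vary with the
parameter. Our purpose is to prove their theorem, in full, by a short argument
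from classical results.

\medskip
Let $K$ be the algebraic closure of a function field in one variable over
$\C$. Lie algebras are denoted by $L$. Let $B/K$ be a semiabelian variety, $A$
its maximal abelian quotient and $\tilde B$ its universal vectorial extension.
The {\em constant part} $A_0$ is the largest abelian subvariety of $A$ which
descends to $\C$. Its inverse image $B_0$ in $B$ is the {\em semi-constant
part} of $B$. In particular, $(\G_m)_0=\G_m$. Viewing $B$ as a family of
complex Lie groups over a curve, one can exponentiate a point of $LB(K)$ fibre
by fibre. In these terms the result is the following.

\begin{Corollary}[{\cite[Corollary 1.1]{BP}}]\label{cor}
Suppose that $B_0$ descends to $\C$, and that $x\in LB(K)$ lies outside
$LH(K)+LB_0(\C)$ for each proper semiabelian subvariety $H$ of $B$. Let
$\tilde x\in L\tilde B(K)$ lift $x$. Then $\exp_{\tilde B}(\tilde x)$ and
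$\exp_B(x)$ have transcendence degrees $\dim\tilde B$ and $\dim B$ over $K$.
\end{Corollary}

The theorem itself concerns a differential equation. Fix a nonzero
$\C$-derivation $\partial$ of $K$ and a universal differential field
${\cal U}\supset K$. The group $\tilde B$ has a unique structure of algebraic
$D$-group. An {\em almost semiabelian $D$-group} is a quotient $G$ of some
$\tilde B$ by a vectorial $D$-subgroup, everything being defined over $K$. It
carries a logarithmic derivative $\dl_G:G\to LG$ and a connection
$\partial_{LG}$ on $LG$, with kernel $(LG)^\partial$ (see \S2.1). For
$x\in LG(K)$, the equation is
$$\dl_G(y)=\partial_{LG}(x).\eqno(*)$$
We call a point $y$ of $G$ {\em generic} if $tr.deg(K(y)/K)=\dim G$. What we
prove directly is the following criterion.

\begin{Theorem}\label{crit}
Let $G$ be an almost semiabelian $D$-group over $K$, and let $x\in LG(K)$. All
solutions $y\in G({\cal U})$ of $(*)$ are generic if and only if

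\medskip\noindent
$({\bf HQ})$: $Lq(x)\notin LQ_0(\C)$ for each surjective homomorphism
$q:G\to Q$ over $K$, where $Q$ is $\G_m$ or a nonzero abelian variety.
\end{Theorem}

It contains both forms of the main theorem of \cite{BP}.

\begin{Theorem}[{\cite[Theorems 1.3 and 1.4]{BP}}]\label{main}
Let $G$ be an almost semiabelian $D$-group over $K$ with maximal semiabelian
quotient $B$, for instance $G=\tilde B$. Suppose that $B_0$ descends to $\C$.
Let $x\in LG(K)$ have image $x_B$ in $LB(K)$, and assume one of the following:

\medskip\noindent
$({\bf HX})_K$: there is no proper algebraic subgroup $H/K$ of $G$ with
$x\in LH(K)+(LG)^\partial(K)$;

\medskip\noindent
$({\bf HX/B})_K$: there is no proper semiabelian subvariety $H$ of $B$ with
$x_B\in LH(K)+LB_0(\C)$.

\medskip\noindent
Then $tr.deg(K(y)/K)=\dim G$ for each solution $y\in G({\cal U})$ of $(*)$.
\end{Theorem}

\subsection{Organisation of the proofs}

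The proof in \cite{BP} is an induction on $\dim G$. It uses the socle theorem
of Hrushovski and Pillay-Ziegler \cite{Hr,PZ} to reduce to two cases, which are
settled by Ax's theorem and by Chai's sharpening \cite{Ch} of Manin's theorem
of the kernel \cite{Ma,Co}. It also needs Deligne's semisimplicity theorem,
the theorem of the fixed part \cite[II]{De}, and the regularity of the
Gauss-Manin connection. Later proofs by non-linear differential Galois theory
cover abelian varieties \cite{Be1,Be2} and toric rank at most one \cite{BP2}.
They give more in those cases, namely genericity over a larger base field, but
they again rest on Chai's theorem, together with a description of the points
of Manin kernels in the differential closure of $K$.

None of these results is assumed here, and there is no induction. After
Section 2 we may suppose that $y$ is holomorphic. Let $Z$ be its locus over
$K$, let $H$ be the stabilizer of $Z$, and let $F$ be the field generated over
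$K$ by the periods of $G$. Section 3 establishes three statements.
\begin{enumerate}
\item The image of $y$ in $G/H$ is rational over $F$ (Proposition \ref{stab}).
\item An abelian variety over $K$ has the same points over $F$ as over $K$
(Lemma \ref{descent}).
\item If $q(y)$ is rational over $K$, then $Lq(x)\in LQ_0(\C)$
(Proposition \ref{kernel}).
\end{enumerate}
Theorem \ref{crit} follows in a few lines, in Section 4. Besides basic facts on
algebraic groups and the Riemann relations, we quote only the span of the
periods of $\tilde B$, the torsor theorem of Picard-Vessiot theory, and the
Lang-N\'eron theorem (Facts \ref{span}, \ref{torsor} and \ref{LN}). The
Appendix checks that the exponential solves $(*)$.

\medskip
Several ideas are borrowed. The stabilizer is already the starting point in
\cite{BP}. Proposition \ref{stab} adapts the method of Pillay and Ziegler
\cite{PZ}, who treat the jets of an invariant variety as differential modules.
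We write the jets in coordinates given by the periods, and retain only a field
of definition. Combined with (2), this makes isoconstant subgroups and Ax's
theorem unnecessary. Descent from a Picard-Vessiot extension to $K$ is the
theme of \cite{Be1,Be2}. Proposition \ref{kernel} is a form of the theorem of
the kernel (see \cite{Be3} for a survey), and its divisibility and monodromy
arguments are those of Manin, Shafarevich and Coleman, as presented in
\cite[\S J]{BP}. In place of Chai's argument we use one orthogonal projection
for a polarization, a familiar device in Hodge theory.

\medskip
We end this introduction by deducing the other two statements from Theorem
\ref{crit}, using the description of periods and solutions in Lemma \ref{sol}.

\medskip\noindent
{\it Theorem \ref{crit} $\Rightarrow$ Theorem \ref{main}}

\medskip
Suppose that $Lq(x)\in LQ_0(\C)$ for some $q$ as in $({\bf HQ})$. We show that
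both hypotheses on $x$ fail. As $q$ kills vector groups, it factors through
$q_B:B\to Q$. We have $q_B(B_0)=Q_0$: if $Q$ is abelian this follows from
Poincar\'e reducibility, and if $Q=\G_m$ the toric part of $B$ already maps
onto $Q$. The map $B_0\to Q_0$ is defined over $\C$, since both groups are, and
torsion points are dense in its graph. So $Lq(x)=Lq_B(b)$ for some
$b\in LB_0(\C)$. Then $x_B-b$ is tangent to the identity component of
$\ker q_B$, and $({\bf HX/B})_K$ fails.

Now lift $b$ to $\tilde b\in L\tilde B_0(\C)$, and let $c\in LG(K)$ be its
image under $\tilde B_0\to\tilde B\to G$. The vector $\tilde b$ is a
$\C$-linear combination of periods of the constant group $\tilde B_0$. Hence
$c$ is a $\C$-linear combination of periods of $G$, and
$c\in(LG)^\partial(K)$. Since $x-c$ is tangent to $\ker q$, $({\bf HX})_K$
fails too.

\medskip\noindent
{\it Theorem \ref{main} $\Rightarrow$ Corollary \ref{cor}}

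\medskip
The point $\exp_{\tilde B}(\tilde x)$ solves $(*)$ for $(\tilde B,\tilde x)$.
So it is generic in $\tilde B$, and its image $\exp_B(x)$ is generic in $B$.

\section{Differential algebraic preliminaries}

\subsection{Algebraic $D$-groups and vector fields}

Any finite collection of data over $K$ is defined over a subfield $k=\C(S)$,
where $S$ is a smooth irreducible complex curve. We shrink $S$ so that
$\partial$ is a vector field without zeros or poles, and so that our groups
$G,Q,\dots$, homomorphisms and $K$-points extend to smooth group schemes
${\bf G},{\bf Q},\dots$, homomorphisms and sections over $S$. We may assume
that abelian varieties extend to abelian schemes, and that the fibres of
$\tilde{\bf B}$ are the universal vectorial extensions of those of $\bf B$.

A $D$-structure on $G$ is then an algebraic vector field $s$ on $\bf G$ which
lifts $\partial$ and is compatible with addition. For a section $y$ of $\bf G$,
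the vector $dy(\partial)-s(y)$ is vertical, and $\dl_G(y)$ is its translate to
the origin. The field $s$ is tangent to the zero section, and its linear part
along that section is a vector field $Ls$ on $L\bf G$. One sets
$\partial_{LG}(v)=dv(\partial)-Ls(v)$.

Regard $\partial_{LG}(x)$ as a translation invariant vertical vector field, and
put
$$D=s+\partial_{LG}(x).$$
This is an algebraic vector field on $\bf G$ lifting $\partial$. It defines a
derivation of ${\cal O}_G$ extending $\partial$ on $K$. By definition, a point
$y$ of $G$ in a differential extension of $K$ solves $(*)$ if and only if
\begin{equation}\label{flow}
\partial(f(y))=(Df)(y)\quad\mbox{for all $f\in K(G)$ regular at $y$.}
\end{equation}
The {\em locus} of $y$ is the smallest closed $K$-subvariety of $G$ containing
it. It is geometrically irreducible, of dimension $tr.deg(K(y)/K)$. By
(\ref{flow}), {\em the ideal of the locus of a solution is stable under $D$}.

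\subsection{Periods and holomorphic solutions}

Choose $t_0\in S(\C)$. Let $\M$ be an algebraic closure of the field of
meromorphic germs at $t_0$, and embed $K$ in $\M$ over $k$. Then $\M$ is a
differential extension of $K$ with field of constants $\C$. When new data over
$K$ appear, we replace $S$ by an open subset of a finite cover, and continue
the germs at hand to a base point near $t_0$. This preserves algebraic
relations.

For a connected commutative group $G/K$, the exponentials of the fibres form a
homomorphism $\exp_G:L{\bf G}^{an}\to{\bf G}^{an}$ over $S^{an}$, which is
locally biholomorphic. A {\em period} is a germ $\omega$ at $t_0$ of a
holomorphic section of $L\bf G$ with $\exp_G(\omega)=0$. Evaluation at $t_0$
identifies the group $\Per_G$ of periods with the kernel of the exponential of
${\bf G}_{t_0}$. We write $\C\Per_G$ for the $\C$-span of $\Per_G$ in the space
of germs. A homomorphism $q:G\to Q$ commutes with exponentials, so $Lq$ maps
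$\C\Per_G$ into $\C\Per_Q$.

\begin{Fact}[{\cite[III, 10.1.8]{De}}]\label{span}
The Lie algebra of the universal vectorial extension of a complex semiabelian
variety is spanned over $\C$ by the kernel of its exponential map.
\end{Fact}

This property clearly passes to quotients. From now on, $G$ is an almost
semiabelian $D$-group of dimension $n$, and $x\in LG(K)$.

\begin{Lemma}\label{sol}
(i) $\C\Per_G$ is the space of holomorphic germs killed by $\partial_{LG}$.

\noindent
(ii) The holomorphic germs solving $(*)$ are the $\exp_G(x+c)$ with
$c\in\C\Per_G$.

\noindent
(iii) If $(*)$ has a non-generic solution in $G({\cal U})$, then it has a
non-generic holomorphic solution, for a suitable base point $t_0$.
\end{Lemma}

\begin{proof}
We use the identity $\dl_G\circ\exp_G=\partial_{LG}$ of Lemma \ref{exp}.

(i) The identity shows that periods are killed by $\partial_{LG}$. Their values
at $t_0$ span $L{\bf G}_{t_0}$ by Fact \ref{span}, so they span all solutions
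of this linear system.

(ii) Any holomorphic germ of section of $\bf G$ can be written $\exp_G(v)$. It
solves $(*)$ if and only if $\partial_{LG}(v-x)=0$.

(iii) Let $Y\neq G$ be the locus of the given solution. We may assume that it
is defined over $k$. As its ideal is stable under $D$, the field $D$ is tangent
to the closure $\bf Y$ of $Y$ in $\bf G$. The germ of integral curve of $D$
through a smooth point of $\bf Y$ therefore lies in $\bf Y$. Since $D$ lifts
$\partial$, this curve is the graph of a holomorphic section, which solves
$(*)$ and belongs to $Y(\M)$.
\end{proof}

\section{The ingredients}

\subsection{The stabilizer and the field of periods}

Let $\omega_1,\dots,\omega_n$ be a basis of $\C\Per_G$. By Lemma \ref{sol}(i),
it is a fundamental system of solutions of $\partial_{LG}(v)=0$. The subfield
$F_G$ of $\M$ generated over $K$ by the coordinates of the $\omega_i$ has
constants $\C$, so it is a Picard-Vessiot extension of $K$.

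\begin{Proposition}\label{stab}
Let $y=\exp_G(x+c)$ with $c\in\C\Per_G$. Let $Z$ be the locus of $y$, and let
$H=\{h\in G: h+Z=Z\}$, an algebraic subgroup defined over $K$. Then the image
of $y$ in $G/H$ is rational over $F_G$.
\end{Proposition}

\begin{proof}
We show that the translate $Z-y$ is defined over $F_G$, by looking at its
formal germ at the origin.

Let $\xi=(\xi_1,\dots,\xi_n)$ be variables, and let $\varepsilon$ be the Taylor
expansion of $\exp_G(\sum\xi_i\omega_i)$ at $\xi=0$. The formal exponential of
$G$ is defined over $K$, so $\varepsilon\in G(F_G[[\xi]])$. As the $\omega_i$
form a basis of $LG(\M)$, the map $f\mapsto f(\varepsilon)$ identifies the
completed local ring of $G_\M$ at $0$ with $\M[[\xi]]$. Let
$J\subset\M[[\xi]]$ be the ideal of $Z-y$. It is generated by the series
$f(y+\varepsilon)$, where $f\in K(G)$ is regular at $y$ and vanishes on $Z$.

For each small complex value of $\xi$, the germ $y+\exp_G(\sum\xi_i\omega_i)$
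solves $(*)$, by Lemma \ref{sol}(ii). Expanding (\ref{flow}) in powers of $\xi$
gives
$$\partial\big(f(y+\varepsilon)\big)=(Df)(y+\varepsilon),$$
where $\partial$ acts on $\M[[\xi]]$ coefficientwise. Since $D$ preserves the
ideal of $Z$, we get $\partial J\subset J$.

For $r\geq1$, the image $J_r$ of $J$ in $\M[\xi]/(\xi)^r$ is thus a finite
dimensional $\M$-vector space stable under $\partial$. Take its basis in
reduced echelon form with respect to the monomials. The derivative of a basis
vector lies in $J_r$ and vanishes in every pivot position, so it is zero. Hence
$J_r$ has a basis with coefficients in $\C$.

Now let $\sigma$ be any field automorphism of $\M$ over $F_G$. It fixes
$\varepsilon$ and preserves each $J_r$, so it preserves
$J=\bigcap_r(J+(\xi)^r)$. The irreducible varieties $Z-y$ and
$\sigma(Z-y)=Z-\sigma y$ therefore have the same formal germ at $0$, and so are
equal. This means that $\sigma y-y\in H$. Thus the image of $y$ in $G/H$ is
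fixed by $Aut(\M/F_G)$. The fixed field of this group is $F_G$, because $\M$ is
algebraically closed of characteristic $0$.
\end{proof}

\begin{Fact}[Kolchin; see {\cite[\S\S1.3, 1.4]{vdPS}}]\label{torsor}
A Picard-Vessiot extension of $K$ is the function field of an irreducible
$K$-torsor under a linear algebraic group.
\end{Fact}

\begin{Lemma}\label{descent}
If $A$ is an abelian variety over $K$, then $A(F_G)=A(K)$.
\end{Lemma}

\begin{proof}
As $K$ is algebraically closed, the torsor is trivial. A point of $A(F_G)$ is
therefore a rational map from a connected linear algebraic group to $A$. Such a
group is unirational \cite[18.2]{Bo}, and $A$ contains no rational curve, so
the map is constant.
\end{proof}

\subsection{The theorem of the kernel}

Let $A/K$ be an abelian variety. We take $k$ large enough for $A$, a
polarization, and the embedding of the constant variety $A_0$ in $A$ to be
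defined over it. The elements of $A_0(\C)$ and $LA_0(\C)$ are then sections of
$\bf A$ and $L\bf A$, which we call constant.

\begin{Fact}[Lang-N\'eron \cite{LN}]\label{LN}
The group $A(k)/A_0(\C)$ is finitely generated.
\end{Fact}

\begin{Lemma}\label{div}
Let $w$ be a holomorphic section of $L\bf A$ over the whole of $S^{an}$, such
that $z=\exp_A(w)$ is an algebraic section of $\bf A$. Then $w\in LA_0(\C)$.
\end{Lemma}

\begin{proof}
For $m\geq1$, $z_m=\exp_A(w/m)$ is a holomorphic section of the finite \'etale
cover $[m]^{-1}(z)\to S$. Its image is a connected component of degree one, so
$z_m\in A(k)$. As $z_m=l\,z_{lm}$ for all $l\geq1$, the class of $z_m$ in
$A(k)/A_0(\C)$ is infinitely divisible. By Fact \ref{LN}, $z_m\in A_0(\C)$.

Evaluating at $t_0$ and taking $m$ large, we see that $w(t_0)$ is tangent to
$A_0$. Let $w_0\in LA_0(\C)$ be the constant section with this value. The
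constant sections $z$ and $\exp_A(w_0)$ agree at $t_0$, hence everywhere. So
$w-w_0$ is a period which vanishes at $t_0$, and $w=w_0$.
\end{proof}

\begin{Proposition}\label{kernel}
Let $Q$ be $\G_m$ or an abelian variety over $K$. Let $a\in LQ(K)$ and
$c\in\C\Per_Q$. If $z=\exp_Q(a+c)$ belongs to $Q(K)$, then $a\in LQ_0(\C)$.
\end{Proposition}

\begin{proof}
We may assume that $a$ and $z$ are algebraic sections over $S$. If $Q=\G_m$,
then $dz/z=da$ on the smooth completion of $S$. The left side has at most
simple poles, while a pole of $a$ is a multiple pole of $da$. So $a\in\C$.

Let now $Q=A$ be an abelian variety. The group $\Gamma=\pi_1(S^{an},t_0)$ acts
on the lattice $\Lambda=\Per_A$ by analytic continuation. Consider the
equivariant surjection
$$j:\Lambda_\C=\Lambda\otimes_\Z\C\longrightarrow\C\Per_A,$$
and let $U$ be its kernel. Write $c=j(v)$. Continuing the identity
$z=\exp_A(a+j(v))$ along a loop $\gamma$ shows that $j(\gamma v-v)$ is a
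period. Thus
\begin{equation}\label{mon}
\gamma v-v\in\Lambda+U\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}

\noindent{\em Step I: removing $U$.}
The polarization gives a $\Gamma$-invariant integral alternating form $E$ on
$\Lambda$, which we extend bilinearly to $\Lambda_\C$. The space $U$ lies in
the kernel of the evaluation map $\Lambda_\C\to L{\bf A}_{t_0}$. For $u,u'$ in
this kernel, the Riemann relations \cite[\S4.2]{BL} give
$$E(u,u')=0,\qquad E(u,\bar u)\neq0\ \mbox{ if }u\neq0.$$
By the second relation, $E$ pairs $U$ perfectly with $\bar U$. So there is a
unique linear map $p:\Lambda_\C\to U$ such that $E(p(w),\bar u)=E(w,\bar u)$
for all $w\in\Lambda_\C$ and $u\in U$. It commutes with $\Gamma$ and is the
identity on $U$. By the first relation, it vanishes on $\bar U$. Set
$$\theta(w)=w-p(w-\bar w).$$
Then $\theta$ is additive, commutes with $\Gamma$, fixes $\Lambda$ pointwise,
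kills $U$, and satisfies $j\circ\theta=j$. We replace $v$ by $\theta(v)$. This
does not change $c$, and applying $\theta$ to (\ref{mon}) gives
$$\gamma v-v\in\Lambda\quad\mbox{for all }\gamma\in\Gamma.$$

\noindent{\em Step II: passing to single-valued sections.}
A $\Q$-linear retraction $\C\to\Q$ induces an equivariant retraction
$\Lambda_\C\to\Lambda_\Q$. Let $v'$ be the image of $v$. Then
$\gamma v'-v'=\gamma v-v$ for all $\gamma$, so $v-v'$ is $\Gamma$-invariant.
Invariance is expressed by linear equations with integer coefficients, so
$c_0=j(v-v')$ is a $\C$-linear combination of $\Gamma$-invariant periods. Each
of these extends to a section over $S^{an}$ with exponential $0$. By Lemma
\ref{div}, $c_0\in LA_0(\C)$.

Finally, choose $m\geq1$ with $mv'\in\Lambda$. Then $\exp_A(m(a+c_0))=mz$, and
Lemma \ref{div} gives $a+c_0\in LA_0(\C)$. Hence $a\in LA_0(\C)$.
\end{proof}

\begin{Remark}
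{\rm The space $U$ can be nonzero even when $A_0=0$, as an example of Andr\'e
shows \cite[\S3.1]{BP}. This is the reason why \cite{BP} needs Chai's theorem
rather than Manin's.}
\end{Remark}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{crit}: sufficiency}

Suppose that $(*)$ has a non-generic solution. By Lemma \ref{sol}, it has one
of the form $y=\exp_G(x+c)$ with $c\in\C\Per_G$. Let $Z\neq G$ be its locus and
$H$ the stabilizer of $Z$. Then $H\neq G$, so $G'=G/H$ is a nonzero connected
group. By Proposition \ref{stab}, the image $y'$ of $y$ lies in $G'(F_G)$. We
claim that $q(y)\in Q(K)$ for some $q:G\to Q$ as in $({\bf HQ})$.

\medskip\noindent
{\bf Case I.} $G'$ has a nonzero abelian quotient $Q$.

The image of $y'$ lies in $Q(F_G)$, which is $Q(K)$ by Lemma \ref{descent}.

\medskip\noindent
{\bf Case II.} $G'$ has no such quotient.

By Chevalley's theorem, $G'$ is the product of a torus and a vector group. Its
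periods span its Lie algebra (Fact \ref{span}), so the vector group is zero,
and $G'\simeq\G_m^d$ with $d\geq1$. With its standard structure, this torus is
an almost semiabelian $D$-group. Its periods are constant, so $F_{G'}=K$. We
have $y'=\exp_{G'}(x'+c')$, where $x'\in LG'(K)$ and $c'\in\C\Per_{G'}$ are the
images of $x$ and $c$. The locus of $y'$ is $Z/H$, whose stabilizer is trivial.
Proposition \ref{stab}, applied to $G'$, now gives $y'\in G'(K)$. We take for
$Q$ one of the factors $\G_m$.

\medskip
In both cases $q(y)=\exp_Q(Lq(x)+Lq(c))$ is $K$-rational. By Proposition
\ref{kernel}, $Lq(x)\in LQ_0(\C)$, so $({\bf HQ})$ fails. This proves the
sufficiency of $({\bf HQ})$, and with it Theorem \ref{main} and Corollary
\ref{cor}. \qed

\subsection{Necessity, and the role of the semi-constant part}

Suppose that $Lq(x)\in LQ_0(\C)$ for some $q$ as in $({\bf HQ})$. The periods
of $Q_0$ span $LQ_0(\C)$, so $Lq(x)\in\C\Per_Q$. Since $\ker q$ has finitely
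many components, $Lq(\Per_G)$ has finite index in $\Per_Q$. Hence $Lq(x)=Lq(c)$
for some $c\in\C\Per_G$. Then $y=\exp_G(x-c)$ solves $(*)$ and lies in
$\ker q$. Embedding the differential field $K(y)$ in $\cal U$ over $K$, we get
a non-generic solution in $G({\cal U})$. \qed

\begin{Remark}
{\rm The field $F_G$ embeds over $K$ in a differential closure $K^{diff}$ of
$K$. So we have just shown that if $({\bf HQ})$ fails, then
$x\in L(\ker q)(K^{diff})+(LG)^\partial(K^{diff})$. Thus Theorem \ref{crit}
also contains the variant \cite[Theorem 5.2]{BP}. The hypothesis on $B_0$ in
Theorem \ref{main} serves only to choose $c$ rational over $K$. In the
counterexample of \cite[\S5.3]{BP}, $x$ has constant image in the Lie algebra
of a constant elliptic quotient, so $({\bf HQ})$ fails.}
\end{Remark}

\appendix
\section{Appendix: the exponential of an algebraic $D$-group}

The following identity is \cite[Proposition G.1]{BP}. We include a direct
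proof, in the notation of \S2.1.

\begin{Lemma}\label{exp}
Let $(G,s)$ be a connected commutative algebraic $D$-group, and $v$ a local
holomorphic section of $L\bf G$. Then $\dl_G(\exp_G v)=\partial_{LG}(v)$.
\end{Lemma}

\begin{proof}
As $\exp_G$ is a locally biholomorphic homomorphism, $s$ pulls back to a
holomorphic vector field $s'$ on $L\bf G$ which lifts $\partial$ and is
compatible with addition. In a local trivialization of $L\bf G$, the vertical
component of $s'$ is holomorphic and additive on each fibre, hence linear. So
$s'$ equals its own linear part along the zero section. This linear part is
$Ls$, because $\exp_G$ is tangent to the identity there.

Consequently, the differential of $\exp_G$ sends the vertical vector
$dv(\partial)-Ls(v)$ to $dy(\partial)-s(y)$, where $y=\exp_G v$. Once vertical
vectors are translated to the origin, this differential is the identity of
$L\bf G$. The lemma follows.
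\end{proof}

\end{document}
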